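\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\title{Wait-free computability over precubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{55U35,68Q85,68W15}

\keywords{precubical set, branching space, Reedy category, Postnikov tower, asynchronous computability theorem, decidability}

\swapnumbers

\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\de}{\partial}
\newcommand{\p}{\times}
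\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
A precubical set prescribes which operations of a concurrent program may overlap. We determine which specifications can be met by wait-free read/write code running under such a constraint. Each specification has a canonical diagram of homotopy types, built in finitely many steps from homotopy limits, homotopy colimits and Postnikov truncations. We prove that a protocol exists if and only if this diagram is nonempty at the initial vertex, and also if and only if there is a certain continuous map out of the branching space. This characterizes wait-free solvability by continuous maps for arbitrary tasks and any number of processes. Such a characterization was known for colorless or link-connected tasks, and for three processes. As an application, solvability is decidable over all precubical subsets of cubes of dimension at most two. In particular, it is decidable whether a task can be solved with $2$-set agreement objects.
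\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Concurrency has two topological theories. In the directed one \cite{DAT}, a program is a precubical set whose $q$-cubes are the groups of $q$ operations allowed to overlap. One attaches homotopy types to it, such as spaces of execution paths and branching spaces. Gaucher proved that they can be computed either in the geometric realization or in the associated flow \cite{Comparing,Branching}. These homotopy types describe how executions deform into one another. They leave open the relation between homotopy and what a program is able to compute.

The other theory is about computability, for the case in which all operations may overlap. By the asynchronous computability theorem of Herlihy and Shavit \cite{HS}, a task is wait-free solvable if and only if some iterated chromatic subdivision of its input complex has a suitable color-preserving simplicial map to its output complex. This criterion is exact, but it is not homotopical. The subdivisions can be traded for a continuous map when the task is colorless or link-connected \cite{HS,HKR}, and the trade is invalid for general tasks. Attiya, Fraigniaud, Paz and Rajsbaum repaired it for three processes, by splitting the vertices of the output complex whose link is disconnected \cite{AFPR}. To our knowledge, no such result was available for four processes or more. Goubault, Mimram and Tasson related the two theories by matching classes of directed paths with simplices of protocol complexes \cite{GMT}.

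We give a homotopical criterion in a setting that contains both theories. A precubical subset $K$ of a cube says which operations may overlap. Each operation runs read/write code and returns a response. A \emph{position} is a cube of $K$ together with the responses of the terminated operations, and a \emph{specification} $P$ is a set of legal positions.

When $K$ is a graph, solving $P$ is a game. A position is winning if the pending operation has a winning response, or if nothing is pending and every start leads to a winning position. Our construction replaces these truth values by homotopy types. Let $x$ be a legal position with $q$ pending operations. Let $L_xW$ be the homotopy colimit of $W$ over the ways of terminating some of them. Let $M_xW$ be the homotopy limit of $W$ over the ways of starting further operations. The space $W(x)$ is defined recursively by the Moore--Postnikov factorization
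\[
L_xW\longrightarrow W(x)\longrightarrow M_xW
\]
whose first map has $(q-2)$-connected fibers and whose second map has $(q-2)$-truncated fibers.

\begin{thmN} (Theorem~\ref{main})
A specification has a wait-free read/write protocol if and only if the space $W(0)$ attached to the initial vertex is nonempty.
\end{thmN}

No subdivision occurs in this statement. Note also that $W$ is indexed by cubes and responses only, whereas a protocol may use everything it learns about the execution path. The cubes $T$ leaving the initial vertex form a simplicial complex $\Br(K)$ which models the branching space there. For a task, it is the input complex. The construction attaches to each $T$ a corrected output space $\widehat{\Delta}(T)$.

\begin{thmN} (Theorem~\ref{continuous} and Corollary~\ref{tasks})
A specification is solvable if and only if there is a family of continuous maps $|\Delta^T|\to\widehat{\Delta}(T)$ which is natural in the simplex $T$ of $\Br(K)$. In particular, this characterizes the wait-free solvable tasks, for every number of processes.
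\end{thmN}

For link-connected tasks, $\widehat{\Delta}$ is the output complex. For three processes, it performs the splitting of \cite{AFPR}. For more processes, higher homotopy groups of the links take part in the correction. In dimension two all the spaces $W(x)$ are finite sets, and we obtain:

\begin{thmN} (Theorem~\ref{decidable} and Corollary~\ref{set-agreement})
Solvability is decidable when $\dim K\leq 2$, in polynomial time if $K$ is fixed. It is undecidable over every $K$ with a reachable $3$-cube. For any number of processes, it is decidable whether a task can be solved with registers and $2$-set agreement objects.
\end{thmN}

The undecidable half is a direct adaptation of \cite{GK,HR}. The decidable half is a counterpart, for bounded concurrency, of the theorem of Biran, Moran and Zaks on a single crash \cite{BMZ}. We know of no earlier decision procedure for arbitrary tasks in this model.

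Several ingredients have precedents. Theorem~\ref{flexible} extends the chromatic approximation theorem of \cite{HS} from complexes to diagrams of spaces. Its induction on links is the one behind the convergence algorithm of Borowsky and Gafni \cite{BG,SHG}. Recording the order of events by snapshots included in the outputs is an idea used in \cite{CRR}. Alternating gluings and truncations along strata is the pattern of Deligne's construction in intersection homology \cite{GM}.

\subsection*{Outline of the paper}

Section~\ref{spec_sec} defines specifications and protocols. Section~\ref{schedule_sec} converts a specification into an ordinary task. Section~\ref{CM_sec} proves an extension theorem for chromatic spaces, which is the topological core of the paper. Section~\ref{canonical_sec} constructs the diagram $W$. Section~\ref{comparing_sec} proves Theorem~\ref{main}. Section~\ref{continuous_sec} gives the form with continuous maps, and Section~\ref{decidable_sec} treats decidability.

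\subsection*{Prerequisites and notations}

We refer to \cite{DAT,Comparing} for precubical sets, to \cite{HKR} for distributed computing, and to \cite{Hirschhorn,HTT} for Reedy categories and homotopy coherent diagrams. The proofs use no theorem about flows. The only results imported from distributed computing are Theorem~\ref{ACT}, the geometry of the chromatic subdivision, the wait-free implementation of snapshots, and, for Corollary~\ref{set-agreement}, an equivalence of models from \cite{GHKR}.

A \emph{space} is a homotopy type. Diagrams are homotopy coherent, and limits, colimits and fibers are homotopy ones. Every space is $(-2)$-connected, and $(-1)$-connected means nonempty. A space is $(-2)$-truncated if it is contractible, and $(-1)$-truncated if it is empty or contractible. Simplicial complexes are finite and contain the empty simplex. The full simplex on a set $T$ is denoted by $\Delta^T$.

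\subsection*{Warning}

A map is called $m$-connected, or $m$-truncated, when \emph{all its fibers} are so. For every $m\geq -2$, these two classes form an orthogonal factorization system \cite[Example~5.2.8.16]{HTT}. The set of operations is always finite, so programs with unbounded loops are not covered.

\section{Specifications over a precubical set}
\label{spec_sec}

\begin{nota}
Let $E$ be a finite ordered set of {\rm operations}. Let $\square[E]$ be the standard cube with one axis for each operation. Its cubes are written $(D,T)$ with $D\subset T\subset E$: the coordinates in $D$ equal $1$, those outside $T$ equal $0$, and the others vary. The faces of $(D,T)$ are the cubes $(D',T')$ with $D\subset D'\subset T'\subset T$.
\end{nota}

The operations of $T$ have \emph{started}, those of $D$ have \emph{terminated}, and those of $T\setminus D$ are \emph{pending}. The dimension of a cube is its number of pending operations.

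\begin{defn}
A {\rm scheduler} is a precubical subset $K\subset\square[E]$ containing the initial vertex $(\varnothing,\varnothing)$. Let $R$ be a finite nonempty set of {\rm responses}. A {\rm position} is a pair $(\tau,T)$, where $\tau:D\to R$ is a map and $(D,T)\in K$. Positions are ordered by
\[
(\tau',T')\leq(\tau,T)\iff \tau \hbox{ is a restriction of }\tau'\hbox{ and }T'\subset T.
\]
A {\rm specification} over $K$ is an upward closed set $P$ of positions containing the initial position $0=(\varnothing,\varnothing)$. Its elements are called {\rm legal}.
\end{defn}

The order on positions lifts the face order of $K$. Upward closure means that a legal position stays legal when more operations start or when a response is withheld, provided that the cube remains in $K$.

A \emph{protocol} assigns to each operation a deterministic program, which reads and writes shared atomic registers and terminates by returning a response. Atomic snapshots may be used, since they have a wait-free implementation. An \emph{execution} is a sequence of events, each being the start, a step, or the termination of one operation. An operation may never start, or may stop forever. Each finite prefix of an execution determines a cube $(D,T)$ and responses $\tau:D\to R$.

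\begin{defn}
An execution is {\rm allowed} if all the cubes that it meets belong to $K$. A protocol {\rm solves} $P$ if every allowed execution is finite and meets only legal positions.
\end{defn}

Since $E$ is finite, the finiteness condition is wait-freedom.

\begin{exa} \label{task}
Let a task be given by an input complex $I$ and an increasing family $T\mapsto\Delta(T)$ of subcomplexes of an output complex. Let $E$ and $R$ be the sets of input and output vertices. Let $K$ consist of the cubes $(D,T)$ with $T\in I$. Declare $(\tau,T)$ legal if $\tau$ preserves process names and its image is a simplex of $\Delta(T)$. Solving this specification means solving the task wait-free. Over the $k$-skeleton of $K$, it means solving the task $k$-concurrently \cite{GHKR}.
\end{exa}

\begin{exa}
The state space of a loop-free program with semaphores is a precubical subset of a product of directed paths \cite{DAT}. It is therefore a scheduler, with one operation for each instruction. A protocol is the code run inside the instructions, and a specification constrains the values that they return.
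\end{exa}

\section{Schedules and chromatic subdivisions}
\label{schedule_sec}

We fix a specification $P$ over a scheduler $K$.

\begin{defn}
A {\rm schedule} on $U\subset E$ is a family $s=(S_a)_{a\in U}$ of subsets of $E$, totally ordered by inclusion, with $a\in S_a$ for all $a$. Let $\supp s=\bigcup_aS_a$ and let $\supp s\subset T\subset E$. The pair $(s,T)$ is {\rm admissible} if the cube
\[
c_s(S)=\big(\{a\in U\mid S_a\subsetneq S\},S\big)
\]
belongs to $K$ for $S=T$ and for $S=S_b$, for all $b\in U$.
\end{defn}

If $(s,T)$ is admissible, then $(U,T)$ is in $K$, being a face of $c_s(T)$. A finite execution has a schedule on its set of terminated operations: $S_a$ is the set of operations started before the termination of $a$.

\begin{prop} \label{admissible}
Let $s$ be a schedule on $U$ with $\supp s\subset T$.
\begin{enumerate}[leftmargin=*]
\item Let $s'$ be a schedule on $U'\supset U$ with $S'_a\subset S_a$ for all $a\in U$, and let $\supp s'\subset T'\subset T$. If $(s,T)$ is admissible, then so is $(s',T')$.
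\item A finite execution with schedule $s$ and set of started operations $T$ is allowed if and only if $(s,T)$ is admissible.
\item Suppose that $(s,T)$ is admissible and that $T\subsetneq T'$. Then $(s,T')$ is admissible if and only if $(U,T')\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S'$ be $T'$ or one of the sets $S'_b$. Let $S$ be the least set containing $S'$ among $T$ and the sets $S_a$. If $S_a\subsetneq S$, then $S'\not\subset S_a$. Thus $S'\not\subset S'_a$, and so $S'_a\subsetneq S'$ because these two sets are comparable. Hence $c_{s'}(S')$ is a face of $c_s(S)$.

(2) Let $S$ be $T$ or one of the sets $S_b$. The cube $c_s(S)$ is met when the last element of $S$ starts, or at the beginning if $S$ is empty. Conversely, every cube met is a face of $c_s(S_b)$, where $b$ is the next operation to terminate, or of $c_s(T)$ if there is none.

(3) The cubes $c_s(S_b)$ do not depend on $T$, and $c_s(T')=(U,T')$.
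\end{proof}

A \emph{chromatic complex} over a set $T$ is a simplicial complex $A$ with a coloring of its vertices by $T$ which is injective on each simplex. The set of colors of a simplex $\rho$ is denoted by $\col\rho$. A \emph{chromatic map} is a color-preserving simplicial map.

The \emph{chromatic subdivision} $\chi A$ has as vertices the pairs $(v,\alpha)$ with $v\in\alpha\in A$, colored as $v$. A set of vertices with distinct colors is a simplex if, for any two of its elements $(v,\alpha)$ and $(v',\alpha')$, the simplices $\alpha$ and $\alpha'$ are comparable and $v\in\alpha'$ implies $\alpha\subset\alpha'$. The facets of $\chi\Delta^T$ correspond to the ordered partitions of $T$, that is, to the cube chains joining the two extreme vertices of $\square[T]$.

The complex $\chi A$ is a geometric subdivision of $A$, and the mesh of $\chi^rA$ tends to zero \cite{HS,HKR,Kozlov}. The formula $(v,\alpha)\mapsto v$ defines a natural chromatic map $\pi:\chi A\to A$. We need the asynchronous computability theorem in the following form.

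\begin{thm} \label{ACT} \cite{HS,BG,HKR}
Let $O$ be a chromatic complex over $E$, and let $(O^T)_{T\subset E}$ be an increasing family of subcomplexes, $O^T$ being colored by $T$. The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item There is a wait-free protocol, in which each operation outputs a vertex of its own color, such that at each moment of every execution the outputs form a simplex of $O^T$, where $T$ is the set of started operations.
\item For some $r$, there is a chromatic map $\delta:\chi^r\Delta^E\to O$ with $\delta(\chi^r\Delta^T)\subset O^T$ for all $T$.
\end{enumerate}
\end{thm}

\begin{nota} \label{O}
Let $O$ be the following chromatic complex. A simplex with set of colors $U$ is a pair $\omega=(\tau,s)$, consisting of a map $\tau:U\to R$ and a schedule $s$ on $U$, such that $(\tau|_{U'},T')\in P$ whenever $U'\subset U$ and $(s|_{U'},T')$ is admissible. Faces are given by restriction. Let $O^T$ consist of the simplices with $\supp s\subset T$. For $\omega=(\tau,s)\in O^T$, the pair $(\omega,T)$ is called admissible if $(s,T)$ is.
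\end{nota}

\begin{prop} \label{reduction}
The specification $P$ is solvable if and only if, for some $r$, there is a chromatic map $\delta:\chi^r\Delta^E\to O$ with $\delta(\chi^r\Delta^T)\subset O^T$ for all $T$.
\end{prop}

\begin{proof}
Suppose given a protocol as in Theorem~\ref{ACT}(1). Let each operation return the response contained in its output. Consider a finite allowed execution, with started set $T$ and outputs $(\tau,s)$. Each $S_a$ consists of operations started before the termination of $a$. By Proposition~\ref{admissible}(2) and (1), the pair $(s,T)$ is admissible. Hence $(\tau,T)\in P$.

Conversely, suppose given a protocol solving $P$. The tree of its allowed executions is finitely branching and has no infinite branch. By K\"onig's lemma, there is a bound $b$ on the number of steps of an operation in an allowed execution. Define a new protocol. The operation $a$ first announces itself in a dedicated array. It then runs its old program, cutting it off with an arbitrary response if it attempts more than $b$ steps. Finally it takes a snapshot $S_a$ of the announcements, and outputs its response together with $S_a$. This protocol is wait-free in all executions. The sets $S_a$ form a schedule and contain only started operations.

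Let $(\tau,s)$ be the outputs of some set $U$ of terminated operations, and let $(s,T')$ be admissible. It remains to prove that $(\tau,T')\in P$. This is clear if $U$ is empty. Otherwise, stop the execution at the last snapshot taken by an element of $U$, and keep only the events of the old programs. Let $s''$ and $T''$ be the schedule and the started set of this inner execution. An operation whose old program starts before the snapshot of $a$ belongs to $S_a$. Hence $S''_a\subset S_a$ for all $a\in U$, and $T''\subset T'$. By Proposition~\ref{admissible}(1) and (2), the inner execution is allowed. So no program has been cut off, and the last position of the inner execution is legal. This position lies below $(\tau,T')$, which is therefore legal.
\end{proof}

\section{Cohen--Macaulay chromatic spaces}
\label{CM_sec}

\begin{defn}
Let $T$ be a finite set. A {\rm $T$-space} is a contravariant functor $U\mapsto Y_U$ from the poset of subsets of $T$ to spaces. Its {\rm realization} is $|Y|=\colim_{U\neq\varnothing}Y_U$. The {\rm link} of a point $y\in Y_U$ is the $(T\setminus U)$-space $Y/y$ whose value at $V$ is the fiber of $Y_{U\cup V}\to Y_U$ over $y$. The $T$-space $Y$ is {\rm Cohen--Macaulay} if $|Y/y|$ is $(|T\setminus U|-2)$-connected for all $U\subset T$ and all $y\in Y_U$.
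\end{defn}

A chromatic complex $A$ is a $T$-space, $A_U$ being the set of simplices colored by $U$. Realization and links then have their usual meaning, and the definition is the homotopical one of Quillen \cite{Quillen}. A link in a link is a link, so the links of a Cohen--Macaulay $T$-space are Cohen--Macaulay.

\begin{defn}
A $T$-space $Y$ is {\rm flexible} if, for all chromatic complexes $B\subset A$ over $T$ and every map $g:B\to Y$, there is an integer $r$ such that $g\pi^r:\chi^rB\to Y$ extends to $\chi^rA$.
\end{defn}

\begin{prop} \label{cone}
Let $\sigma\subset T$. Let $C$ be a $T$-space such that $C_U\to C_{U\setminus\sigma}$ is an equivalence for all $U$. If the restriction $C^-$ of $C$ to the subsets of $T\setminus\sigma$ is flexible, then $C$ is flexible.
\end{prop}

\begin{proof}
The hypothesis says that $C$ is the right Kan extension of $C^-$. A map $A\to C$ is therefore the same as a map $A^-\to C^-$, where $A^-$ is the part of $A$ colored by $T\setminus\sigma$. The formula $(v,\alpha)\mapsto(v,\alpha\cap A^-)$ defines a natural chromatic map $(\chi A)^-\to\chi(A^-)$ which commutes with $\pi$. By iteration, we get $(\chi^rA)^-\to\chi^r(A^-)$. It suffices to compose this map with an extension $\chi^r(A^-)\to C^-$.
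\end{proof}

\begin{thm} \label{flexible}
Every Cohen--Macaulay $T$-space is flexible.
\end{thm}

\begin{proof}
We argue by induction on $|T|$. If $T$ is empty, then $A=B$. Let $T$ be nonempty and let $g:B\to Y$. Replacing $Y$ by the link of $g(\varnothing)$, we may assume that $Y_\varnothing$ is a point. All the $T$-spaces below are contractible at $\varnothing$, and we regard them as diagrams on the nonempty subsets of $T$.

Represent $Y$ by an injectively fibrant diagram of simplicial sets, so that $g$ is a strict map, and take geometric realizations. Then $|Y|$ is the quotient of $\coprod_UY_U\p|\Delta^U|$ by the face identifications. Its points have barycentric coordinates indexed by $T$. For $U\neq\varnothing$, let $N_U\subset|Y|$ be the open set on which all the coordinates in $U$ are positive. The projection $N_U\to Y_U$ is a homotopy equivalence, natural in $U$.

\emph{A continuous extension.} The space $|Y|$ is $(|T|-2)$-connected and $\dim A\leq|T|-1$. Hence $|g|$ extends to a continuous map $f:|A|\to|Y|$. The sets $N_{\{a\}}$ cover $|Y|$. Choose $r$ so large that $f$ sends every closed simplex of $A'=\chi^rA$ into one of them. For a nonempty simplex $\rho$ of $A'$, put
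\[
\sigma(\rho)=\{a\in T\mid f(|\rho|)\subset N_{\{a\}}\}\neq\varnothing.
\]
If $\rho'\subset\rho$, then $\sigma(\rho')\supset\sigma(\rho)$.

\emph{Local cones.} Define a $T$-space $C(\rho)$ by the homotopy pullbacks
\[
C(\rho)_U=|\rho|\p^h_{N_{\sigma(\rho)}}N_{\sigma(\rho)\cup U}.
\]
It is a covariant functor of $\rho$. The maps $N_{\sigma(\rho)\cup U}\subset N_U\to Y_U$ give a map $C(\rho)\to Y$, natural in $\rho$. The space $C(\rho)_U$ depends only on $U\setminus\sigma(\rho)$. Since $|\rho|$ is contractible, the restriction of $C(\rho)$ to $T\setminus\sigma(\rho)$ is the link of a point of $Y_{\sigma(\rho)}$. This link is Cohen--Macaulay and has fewer colors. By the induction hypothesis and Proposition~\ref{cone}, $C(\rho)$ is flexible.

\emph{The boundary data.} Let $\overline\rho$ be the complex formed by $\rho$ and its faces. Suppose that $\rho$ lies in $B'=\chi^rB$. The same construction, applied to the identity of $B$, gives a $T$-space $C^B(\rho)$. The map $|g|$ preserves barycentric coordinates, so the set $\sigma(\rho)$ is unchanged, and there is a natural map $C^B(\rho)\to C(\rho)$ lying over $g$.

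Let $\beta$ be the smallest simplex of $B$ containing $|\rho|$, and let $\beta'$ be its face colored by $\sigma(\rho)$. For the complex $B$, the open set $N_U$ is the disjoint union of the open stars of the simplices colored by $U$, and these stars are contractible. Hence $C^B(\rho)\to B$ is an equivalence onto the closed star of $\beta'$. The simplex $\pi^r(\rho)$ is a face of $\beta$, so it belongs to this closed star. Thus $\pi^r:\overline\rho\to B$ factors through $C^B(\rho)$, uniquely and therefore naturally in $\rho$. We obtain a natural family of maps $\overline\rho\to C(\rho)$, for $\rho\in B'$, which lies over $g\pi^r$.

\emph{Extension of the family.} We extend this to a natural family $\chi^{r'}\overline\rho\to C(\rho)$ indexed by all nonempty simplices of $A'$. We treat the remaining simplices in order of increasing dimension. Each time $r'$ is raised, the maps already built are composed with $\pi$. The complex $\chi^{r'}\de\overline\rho$ is the colimit of the complexes $\chi^{r'}\overline{\rho'}$ over the proper faces $\rho'$ of $\rho$, because each of its simplices lies in a smallest one. So the maps attached to the proper faces glue to a map $\chi^{r'}\de\overline\rho\to C(\rho)$. By flexibility, this map extends to $\chi^{r'}\overline\rho$ once $r'$ has been raised.

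After finitely many steps, the composites $\chi^{r'}\overline\rho\to C(\rho)\to Y$ glue to a map $\chi^{r+r'}A\to Y$ which extends $g\pi^{r+r'}$.
\end{proof}

\section{The canonical diagram}
\label{canonical_sec}

Let $A$ be a chromatic complex over $E$. Consider the pairs $(\rho,T)$ with $\rho\in A$ and $\col\rho\subset T\subset E$. Order them by $(\rho',T')\leq(\rho,T)$ if $\rho\subset\rho'$ and $T'\subset T$. Put $q(\rho,T)=|T\setminus\col\rho|$.

\begin{defn}
A set $J$ of such pairs is a {\rm Reedy poset} if $(\rho',T)\in J$ whenever $(\rho',T')\leq(\rho,T)$ in $J$.
\end{defn}

A Reedy poset is a Reedy category. The direct maps are the relations $(\rho',T)\leq(\rho,T)$, and the inverse maps are the relations $(\rho,T')\leq(\rho,T)$. The degree of $x=(\rho,T)$ is $(|E|+1)|E\setminus T|+q(x)$. For a covariant diagram $Y$ of spaces on $J$, the latching and matching objects at $x$ are
\[
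L_xY=\colim_{\rho'\supsetneq\rho}Y(\rho',T),\qquad M_xY=\lim_{T'\supsetneq T}Y(\rho,T'),
\]
the indices being restricted to $J$.

The specification $P$ is a Reedy poset, $A$ being the complex of partial maps from $E$ to $R$. Indeed, if $(\tau',T')\leq(\tau,T)$ in $P$, then the cube of $(\tau',T)$ is a face of the cube of $(\tau,T)$. So $(\tau',T)$ is a position, and it is legal because it lies above $(\tau',T')$.

\begin{defn}
A diagram $Y$ on a Reedy poset is {\rm Cohen--Macaulay} if $L_xY\to Y(x)$ is $(q(x)-2)$-connected for all $x$. It is {\rm truncated} if $Y(x)\to M_xY$ is $(q(x)-2)$-truncated for all $x$.
\end{defn}

\begin{prop} \label{orthogonal}
Let $J$ be a Reedy poset.
\begin{enumerate}[leftmargin=*]
\item If $X$ is Cohen--Macaulay and $Y$ is truncated, then the space of maps $X\to Y$ is contractible.
\item There is a diagram which is both Cohen--Macaulay and truncated. It is unique up to a unique equivalence.
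\end{enumerate}
\end{prop}

\begin{proof}
We use the inductive description of diagrams on a Reedy category \cite[Section~A.2.9]{HTT}. A map $X\to Y$ which is defined in degrees less than that of $x$ is extended to $x$ by choosing a diagonal in a square with sides $L_xX\to X(x)$ and $Y(x)\to M_xY$. By orthogonality, the space of diagonals is contractible. This proves (1).

A diagram which is defined in degrees less than that of $x$ is extended to $x$ by choosing a factorization of the map from its latching object to its matching object. Choose the factorization as a $(q(x)-2)$-connected map followed by a $(q(x)-2)$-truncated map. This proves existence in (2). Uniqueness follows from (1).
\end{proof}

\begin{defn}
The {\rm canonical diagram} $W$ of the specification $P$ is the diagram on $P$ which is both Cohen--Macaulay and truncated.
\end{defn}

By Proposition~\ref{orthogonal}, $W$ is the terminal Cohen--Macaulay diagram and the initial truncated diagram. If $\dim K\leq d$ with $d\geq1$, then all the spaces $W(x)$ are $(d-2)$-truncated. This follows by induction on the degree, since a limit of $(d-2)$-truncated spaces is $(d-2)$-truncated. So $W$ takes its values in truth values for $d=1$, in sets for $d=2$, and in groupoids for $d=3$.

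\section{Comparing protocols and diagrams}
\label{comparing_sec}

\begin{prop} \label{necessary}
If $P$ is solvable, then $Y(0)\neq\varnothing$ for every truncated diagram $Y$ on $P$.
\end{prop}

\begin{proof}
Take a map $\delta$ as in Proposition~\ref{reduction}, and write $\delta(\rho)=(\tau_\rho,s_\rho)$. Let $J$ be the set of pairs $(\rho,T)$ such that $\rho\in\chi^r\Delta^T$ and $(s_\rho,T)$ is admissible. Let $(\rho,T)\in J$. By Proposition~\ref{admissible}(1), one has $(\rho',T)\in J$ for every simplex $\rho'\supset\rho$ of $\chi^r\Delta^T$. In particular, $J$ is a Reedy poset.

It also follows that the latching object of the constant diagram $*$ at $(\rho,T)$ is the link of $\rho$ in $\chi^r\Delta^T$. This link is a ball or a sphere of dimension $q(\rho,T)-1$. So the constant diagram on $J$ is Cohen--Macaulay.

By the definition of $O$, the formula $\phi(\rho,T)=(\tau_\rho,T)$ defines an increasing map $\phi:J\to P$, and $\phi$ preserves $q$. Let $(\rho,T)\in J$ and $T'\supsetneq T$. By Proposition~\ref{admissible}(3), one has $(\rho,T')\in J$ if and only if $(\col\rho,T')\in K$. Since $P$ is upward closed, this holds if and only if $(\tau_\rho,T')\in P$. Thus $\phi$ identifies the matching categories, and $Y\phi$ is truncated.

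Proposition~\ref{orthogonal} gives a map $*\to Y\phi$. Its value at $(\varnothing,\varnothing)\in J$ is a point of $Y(0)$.
\end{proof}

For the converse, let $Y$ be a Cohen--Macaulay diagram on $P$. We turn it into a family of Cohen--Macaulay chromatic spaces lying over the complexes $O^T$ of Notation~\ref{O}.

Let $H$ be the poset of pairs $(\omega,T)$ with $\omega\in O^T$, ordered as in Section~\ref{canonical_sec}. The admissible pairs are downward closed in $H$ by Proposition~\ref{admissible}(1). So there is a diagram $\overline Y$ on $H$ given, for $\omega=(\tau,s)$, by
\[
\overline Y(\omega,T)=\begin{cases}Y(\tau,T)&\hbox{if $(\omega,T)$ is admissible,}\\ *&\hbox{otherwise.}\end{cases}
\]
For $\omega\in O$, let $H(\omega)$ be the set of pairs $(\omega',T')\in H$ with $\omega'\subset\omega$. Put
\[
Z(\omega)=\lim_{H(\omega)}\overline Y,\qquad Z^T_U=\coprod_{\omega\in O^T,\ \col\omega=U}Z(\omega).
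\]
Restriction of limits makes $Z^T$ a $T$-space with a map to $O^T$. For $T\subset T'$, each $Z^T_U$ is a union of components of $Z^{T'}_U$. The poset $H(\varnothing)$ has the least element $(\varnothing,\varnothing)$, so $Z^T_\varnothing=Y(0)$.

\begin{prop} \label{ZCM}
For every $T\subset E$, the $T$-space $Z^T$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
Call a vertex of $O^T$ of color $a$ \emph{new} if its set $S_a$ equals $T$, and \emph{old} otherwise. Let $\omega=(\tau,s)\in O^T$, let $z\in Z(\omega)$, and put $q=q(\omega,T)$. Let $N(z)\subset|Z^T/z|$ be the part of the link which comes from adding only new vertices to $\omega$. We first prove that $N(z)$ is $(q-2)$-connected.

Let $\omega^+=(\tau^+,s^+)$ be obtained from $\omega$ by adding new vertices, with arbitrary responses. One has $c_{s^+}(S)=c_s(S)$ for all $S\subset T$. Hence $(s^+,T)$ is admissible if and only if $(s,T)$ is. A pair $(\omega',T')$ in which $\omega'\subset\omega^+$ contains one of the added vertices satisfies $T'\supset T$, so it lies above $(\omega^+,T)$. Consequently, if $(s,T)$ is not admissible, then $\omega^+$ is always a simplex of $O$. If $(s,T)$ is admissible, then $\omega^+$ is a simplex of $O$ if and only if $(\tau^+,T)\in P$.

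For the same reason, $H(\omega^+)$ is the union of two upward closed subsets, namely $H(\omega)$ and the set of pairs above $(\omega^+,T)$. Their intersection is the set of pairs above $(\omega,T)$. Therefore
\[
Z(\omega^+)=Z(\omega)\p_{\overline Y(\omega,T)}\overline Y(\omega^+,T).
\]
We take fibers over $z$ and then the colimit over $\omega^+$, using that colimits of spaces commute with pullbacks. If $(s,T)$ is admissible, we find that $N(z)$ is a fiber of $L_{(\tau,T)}Y\to Y(\tau,T)$. Otherwise, $N(z)$ is the join of $q$ copies of the nonempty set $R$. In both cases it is $(q-2)$-connected.

Now filter $|Z^T/z|$ by the subspaces $F_j$ which come from adding at most $j$ old vertices to $\omega$. Thus $F_0=N(z)$ and $F_q=|Z^T/z|$. For $j\geq1$, the space $F_j$ is obtained from $F_{j-1}$ by a pushout along a family of inclusions
\[
\de\Delta^V*N(z')\subset\Delta^V*N(z').
\]
The family is indexed by the sets $V$ of $j$ colors and by the space of extensions $z'$ of $z$ by old vertices colored by $V$. By the first part of the proof, $N(z')$ is $(q-j-2)$-connected. So the source of each inclusion is $(q-3)$-connected, and its target is contractible. It follows that $F_{j-1}\to F_j$ is a $(q-3)$-connected map. Such a map is onto on homotopy groups in degrees at most $q-2$. By induction on $j$, all the spaces $F_j$ are $(q-2)$-connected.
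\end{proof}

\begin{prop} \label{sufficient}
If there is a Cohen--Macaulay diagram $Y$ on $P$ with $Y(0)\neq\varnothing$, then $P$ is solvable.
\end{prop}

\begin{proof}
We build a map $\chi^r\Delta^E\to Z^E$ sending $\chi^r\Delta^T$ into $Z^T$ for all $T$. We treat the subsets $T$ in order of increasing cardinality. For $T=\varnothing$, choose a point of $Y(0)$. For $T\neq\varnothing$, the part already built restricts to a map $\chi^r\de\Delta^T\to Z^T$. By Proposition~\ref{ZCM} and Theorem~\ref{flexible}, it extends to $\chi^r\Delta^T$, after raising $r$ and composing the part already built with $\pi$.

The composite with $Z^E\to O$ is a chromatic map $\delta$ as in Proposition~\ref{reduction}.
\end{proof}

\begin{thm} \label{main}
Let $P$ be a specification over a scheduler $K$. The following assertions are equivalent.
\begin{enumerate}[leftmargin=*]
\item The specification $P$ is solvable.
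\item Every truncated diagram on $P$ is nonempty at $0$.
\item The space $W(0)$ is nonempty.
\item Some Cohen--Macaulay diagram on $P$ is nonempty at $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{necessary} is $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ hold because $W$ is both truncated and Cohen--Macaulay. Proposition~\ref{sufficient} is $(4)\Rightarrow(1)$.
\end{proof}

Every specification therefore has exactly one of two kinds of certificate. A Cohen--Macaulay diagram which is nonempty at $0$ proves that a protocol exists. A truncated diagram which is empty at $0$ proves that none exists.

\section{Continuous maps from the branching space}
\label{continuous_sec}

\begin{nota}
Let $\Br(K)$ be the simplicial complex of the subsets $T\subset E$ with $(\varnothing,T)\in K$. For a nonempty simplex $T$ of $\Br(K)$, put
\[
\widehat\Delta(T)=L_{(\varnothing,T)}W=\colim_{\tau\neq\varnothing}W(\tau,T).
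\]
This is a covariant diagram in $T$. We represent it by a strict diagram of topological spaces.
\end{nota}

The complex $\Br(K)$ triangulates the set of endpoints of the directed paths of a fixed small $L_1$-length starting at the initial vertex. It is the simplicial form of the branching space at that vertex \cite{Branching}.

\begin{thm} \label{continuous}
The specification $P$ is solvable if and only if there is a family of continuous maps $|\Delta^T|\to\widehat\Delta(T)$ which is natural in the nonempty simplex $T$ of $\Br(K)$.
\end{thm}

\begin{proof}
The diagram $T\mapsto|\Delta^T|$ is a projectively cofibrant resolution of the point. So such a family exists if and only if $\lim_T\widehat\Delta(T)$ is nonempty. Since $q(0)=0$, one has $W(0)=\lim_TW(\varnothing,T)$, over the same poset. The natural maps $\widehat\Delta(T)\to W(\varnothing,T)$ show that the existence of a family implies $W(0)\neq\varnothing$.

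Conversely, represent these natural maps by fibrations. A point of $W(0)$ gives a natural family $|\Delta^T|\to W(\varnothing,T)$, which we lift by induction on $|T|$. At each step, a lift is given on the boundary of a disk of dimension $|T|-1$. It extends over the disk because the fibers of $\widehat\Delta(T)\to W(\varnothing,T)$ are $(|T|-2)$-connected. Theorem~\ref{main} completes the proof.
\end{proof}

\begin{cor} \label{tasks}
A task with input complex $I$, for any number of processes, is wait-free solvable if and only if there is a natural family of continuous maps $|\Delta^T|\to\widehat\Delta(T)$ indexed by the nonempty simplices $T$ of $I$.
\end{cor}

\begin{proof}
In Example~\ref{task}, one has $\Br(K)=I$.
\end{proof}

For $x=(\tau,T)\in P$, let $\Lk(x)$ be the simplicial complex of the legal extensions of $\tau$ with the same started set $T$. For a task, $\Lk(\varnothing,T)=\Delta(T)$, and $\Lk(\tau,T)$ is the link of $\tau$ in $\Delta(T)$. The maps $W(x)\to*$ induce a natural map $\widehat\Delta(T)\to|\Lk(\varnothing,T)|$.

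\begin{prop} \label{link-connected}
Suppose that $\Lk(x)$ is $(q(x)-2)$-connected for all $x=(\tau,T)\in P$ with $\tau\neq\varnothing$. Then $\widehat\Delta(T)\to|\Lk(\varnothing,T)|$ is an equivalence for all $T$. If the hypothesis also holds for $\tau=\varnothing$, then $P$ is solvable.
\end{prop}

\begin{proof}
We prove by induction on the degree that $W(x)$ is contractible at the positions concerned. At such a position, $M_xW=*$ and $L_xW=|\Lk(x)|$. So $W(x)$ is the $(q(x)-2)$-truncation of a $(q(x)-2)$-connected space. Both assertions follow, the second by Theorem~\ref{main}.
\end{proof}

Thus Corollary~\ref{tasks} reduces to the theorem of \cite{HS} for link-connected tasks.

\begin{rem}
Consider a task for three processes and a triangle $T$ of the input complex, with $\Delta(T)$ pure of dimension two. No operation can start from $(\tau,T)$, so the matching objects are points. The space $W(\tau,T)$ is a point when $\tau$ is a triangle or an edge. When $\tau$ is a vertex, it is the set of components of the link of $\tau$. Hence $\widehat\Delta(T)$ is $\Delta(T)$ with each vertex split according to the components of its link, as in \cite{AFPR}. For four processes, the same splitting takes place along the edges, and each vertex is replaced by the fundamental groupoid of its split link.
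\end{rem}

\section{Decidability}
\label{decidable_sec}

\begin{prop} \label{sets}
Let $\dim K\leq2$. Then $W$ is a diagram of finite sets. It is given by the following recursion, in which limits and colimits are those of sets.
\begin{enumerate}[leftmargin=*]
\item If $q(x)=0$, then $W(x)=M_xW$.
\item If $q(x)=1$, then $W(x)$ is the image of $L_xW\to M_xW$.
\item If $q(x)=2$, then $W(x)=L_xW$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the degree. A homotopy limit of sets is their ordinary limit, and the set of components of a homotopy colimit of sets is their ordinary colimit. For $q(x)=0$ and $q(x)=1$, the formulas are the $(-2)$-truncated and $(-1)$-truncated factorizations. For $q(x)=2$, no further operation can start. So $M_xW$ is a point, and $W(x)$ is the set of components of the homotopy latching object.
\end{proof}

For the consensus of two processes, $W(\varnothing,T)$ at an input edge $T$ is the set of values which may be decided there. The emptiness of $W(0)$ is then the valency argument of \cite{FLP}. By Theorem~\ref{main}, arguments of this kind are complete in dimension two.

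\begin{thm} \label{decidable}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item There is an algorithm which decides whether a given specification, over a given scheduler $K$ of dimension at most two, is solvable. For fixed $K$, its running time is polynomial in the number of responses.
\item Let $K$ be a scheduler with a $3$-cube whose initial vertex is reached by a directed edge path from $(\varnothing,\varnothing)$. Then the solvability of specifications over $K$ is undecidable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Compute $W$ by Proposition~\ref{sets} and test whether $W(0)$ is empty. This is correct by Theorem~\ref{main}. Now fix $K$. The number of degrees is bounded, each matching object is a limit of a bounded number of sets, and the number of positions is polynomial in $|R|$. By induction on the degree, all the sets $W(x)$ and the maps between them have polynomial size and are computed in polynomial time.

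(2) We use loop agreement, following \cite{GK,HR}. Let $(D,D\sqcup A)$ be the given cube, with $|A|=3$. Let $X$ be a simplicial complex containing a simple edge loop. Identify this loop with a subdivision of $\de\Delta^A$. For $B\subsetneq A$, let $X_B$ be the part of the loop corresponding to $\Delta^B$, and put $X_A=X$. Take the vertices of $X$ as responses. Declare $(\tau,T)$ legal if the responses of the terminated operations of $A$ form a simplex of $X_{T\cap A}$.

This specification is solvable if and only if the three operations of $A$ can meet the same condition wait-free. In one direction, let the other operations return anything. In the other direction, first run the operations of $D$ one at a time along the given edge path. From then on, all executions of the operations of $A$ are allowed.

By Theorem~\ref{ACT}, the three operations can meet the condition if and only if, for some $r$, there is a simplicial map $\chi^r\Delta^A\to X$ sending each $\chi^r\Delta^B$ into $X_B$. By simplicial approximation, this holds if and only if the loop is contractible in $X$. The latter property is undecidable, because the word problem for finitely presented groups is.
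\end{proof}

\begin{cor} \label{set-agreement}
There is an algorithm which decides whether a given finite task, for any number of processes, can be solved wait-free with registers and $2$-set agreement objects.
\end{cor}

\begin{proof}
A task can be solved with registers and $k$-set agreement objects if and only if it can be solved $k$-concurrently with registers \cite{GHKR}. Apply Theorem~\ref{decidable}(1) to the $2$-skeleton of the scheduler of Example~\ref{task}.
\end{proof}

Theorem~\ref{decidable}(2) shows that the passage from finite sets to general homotopy types cannot be avoided. From dimension three on, no criterion for solvability can reduce to a finite computation.

\end{document}
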